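\documentclass[reqno]{amsart}

\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\Md{{\mathcal M}}
\newcommand\Ens{{\mathcal E}}
\newcommand\dist{{\mathrm{d}}}
\newcommand\Loc{{\mathrm{loc}}}

\begin{document}

\title[A short proof of nonuniqueness]{A short proof of nonuniqueness for the nonlinear heat equation with a point singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $u_t=\Delta u+|u|^\alpha u$, with $\alpha>0$ and $(N-2)\alpha<4$, on $\R^N$ or on a bounded domain. Cazenave, Dickstein, Naumkin and Weissler proved that an initial value which equals $\mu|x-x_0|^{-2/\alpha}$ near $x_0$, and is bounded elsewhere, gives rise to infinitely many sign-changing solutions, even when it is nonnegative and admits no nonnegative solution. We give a short, self-contained proof. The underlying self-similar solutions are found by counting intersections with one fixed curve. They are then perturbed by means of one explicit supersolution, a large power of $\lambda t+|x|^2/(1+|x|^2)$.
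\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem
\begin{equation} \label{NLH}
\begin{cases}
u_t=\Delta u+|u|^\alpha u \\
u(0,\cdot)=u_0
\end{cases}
\end{equation}
on a domain $\Omega\subset\R^N$, $N\ge1$, where $\alpha>0$ and $u$ vanishes on $\partial\Omega$. Local well-posedness holds in $L^p(\Omega)$ when $p\ge1$ and $p>\frac{N\alpha}{2}$, see~\cite{QS}. Below this exponent, uniqueness can fail~\cite{HW,Baras}, and a nonnegative initial value may have no nonnegative solution~\cite{W1}.

Cazenave, Dickstein, Naumkin and Weissler discovered that both phenomena can occur for the same initial value when $(N-2)\alpha<4$. In~\cite{CDNW1} they found infinitely many self-similar solutions with initial value $\mu|x|^{-2/\alpha}$, for every $\mu\ne0$. (The case $\mu=0$ goes back to~\cite{HW,W2,Yanagida}.) Building on this, they treated in~\cite{CDNW2} initial values which have this form only near one point. Our purpose is to give a simpler proof of the main results of~\cite{CDNW2}, namely Theorems~1.1 and~1.2 there. We use no result from these papers. In particular, the self-similar solutions are constructed here.

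To state the results, we write $F(u)=|u|^\alpha u$ and $B_R=\{|x|<R\}$, and we let $C_0(\Omega)$ be the closure of $C^\infty_{\mathrm c}(\Omega)$ in the sup norm. The Dirichlet heat semigroup and its kernel are denoted by $e^{t\Delta_\Omega}$ and $G_\Omega$, without the subscript if $\Omega=\R^N$. The integral form of~\eqref{NLH} is
\begin{equation} \label{INT}
u(t)=e^{t\Delta_\Omega}u_0+\int_0^te^{(t-s)\Delta_\Omega}F(u(s))\,ds .
\end{equation}
We also set
\begin{equation} \label{MU0}
\mu_0=\Bigl(\alpha^{\frac1\alpha}\int_{\R^N}G(1,0,y)\,|y|^{-\frac2\alpha}\,dy\Bigr)^{-1},
\end{equation}
so that $\mu_0=0$ if $\alpha\le\frac2N$, the integral being infinite.

\begin{thm} \label{T1}
Assume $\alpha>0$, $(N-2)\alpha<4$, $\mu\in\R$ and $\Omega=\R^N$. Let $u_0\in L^\infty_\Loc(\R^N\setminus\{0\})$ be equal to $\mu|x|^{-2/\alpha}$ near $0$ and tend to $0$ at infinity. Then \eqref{NLH} has a sequence of distinct, sign-changing, classical solutions $u^n\in C((0,T_n),C_0(\R^N))$ such that $u^n(t)\to u_0$ in $L^p_\Loc(\R^N\setminus\{0\})$ as $t\downarrow0$, for all $1\le p<\infty$. In addition, the following hold.
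\begin{enumerate}[{\rm (i)}]
\item If $\alpha>\frac2N$ and $1\le r<\frac{N\alpha}2$, then $u^n$ satisfies~\eqref{INT}. The integral converges in $L^r(\R^N)+L^\infty(\R^N)$, and all three terms belong to $C((0,T_n),C_0(\R^N))$. Both $u^n$ and $u^n-e^{t\Delta}u_0$ belong to $C([0,T_n),L^r(\R^N)+L^\infty(\R^N))$. If also $u_0\in L^r(\R^N)$, then $u^n\in C([0,T_n),L^r(\R^N))$.
\item If $\mu>\mu_0$ and $u_0\ge0$, then \eqref{NLH} has no local nonnegative solution, in either sense of Definition~$\ref{D1}$.
\end{enumerate}
\end{thm}

\begin{thm} \label{T2}
Assume $\alpha>0$, $(N-2)\alpha<4$ and $\mu\in\R$. Let $\Omega$ be bounded and smooth, and let $u_0$ be measurable, equal to $\mu|x-x_0|^{-2/\alpha}$ on a ball centered at $x_0\in\Omega$, and bounded on the rest of $\Omega$. Then \eqref{NLH} has a sequence of distinct, sign-changing, classical solutions $u^n\in C((0,T_n),C_0(\Omega))$ such that
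\begin{equation} \label{CV}
u^n(t)\to u_0\quad\text{in }L^p(\Omega\cap\{|x-x_0|>\varepsilon\})\text{ as }t\downarrow0
\end{equation}
for all $\varepsilon>0$ and $1\le p<\infty$. This also holds for $p=\infty$ if $u_0$ is continuous on $\overline\Omega\setminus\{x_0\}$ and vanishes on $\partial\Omega$. In addition, the following hold.
\begin{enumerate}[{\rm (i)}]
\item If $\alpha>\frac2N$ and $1\le r<\frac{N\alpha}2$, then $u^n\in C([0,T_n),L^r(\Omega))$ and $u^n$ satisfies~\eqref{INT}. The integral converges in $L^r(\Omega)$, and all three terms belong to $C((0,T_n),C_0(\Omega))$.
\item If $\mu>\mu_0$ and $u_0\ge0$, then \eqref{NLH} has no local nonnegative solution, in either sense of Definition~$\ref{D1}$.
\end{enumerate}
\end{thm}

\begin{rem}
These statements differ from those of~\cite{CDNW2} in two respects. (We refer throughout to the arXiv version of May 2018.)
\begin{enumerate}[{\rm (i)}]
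\item Theorem~\ref{T1}~(i) is slightly stronger. Continuity in $L^r+L^\infty$ does not require $u_0$ to be continuous. The assertion in $L^r(\R^N)$ was expected, but not proved, in~\cite[Remark~5.2]{CDNW2}.
\item Theorem~1.2 of~\cite{CDNW2} states~\eqref{CV} with $p=\infty$ for every $u_0$, whereas its proof \cite[Theorem~6.1]{CDNW2} gives $p<\infty$. Since $u^n(t)\in C_0(\Omega)$, convergence with $p=\infty$ forces $u_0$ to agree a.e.\ with a function that is continuous on $\overline\Omega\setminus\{x_0\}$ and vanishes on $\partial\Omega$. Thus Theorem~\ref{T2} gives $p=\infty$ in every case where it can be true.
\end{enumerate}
\end{rem}

We keep the general scheme of~\cite{CDNW2}. One writes $u=\Psi U+w$, where $U$ is self-similar and $\Psi$ is a cut-off function. The equation for $w$ contains a potential of size $A/(t+|x|^2)$ with $A$ large. It is solved by contraction in a set $\{|w|\le\Theta\}$, where $\Theta$ vanishes to high order at $(t,x)=(0,0)$. There are two substantial steps, finding $\Theta$ and finding $U$, and we simplify both.

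In~\cite{CDNW2}, $\Theta$ is assembled from $m$ dyadic cut-off functions, each with its own power of $t$, and three lemmas serve to follow this sum through the iteration. We take instead
\begin{equation*}
\Theta(t,x)=K\Bigl(\lambda t+\frac{|x|^2}{1+|x|^2}\Bigr)^m .
\end{equation*}
When $\lambda$ is large, the time derivative dominates the Laplacian, and so $\Theta_t-\Delta\Theta\ge\frac m4\Theta/(t+|x|^2)$. For large $m$ this absorbs the potential, and the contraction follows at once. The use of a supersolution to control the Duhamel iteration is classical, see e.g.~\cite{RS}. Our contribution is the choice of $\Theta$.

In~\cite{CDNW1}, the profiles of the self-similar solutions are found by shooting from infinity. This requires classifying the possible singularities at the origin, in several cases depending on $N$ and $\alpha$. We shoot from the origin, and count the intersections of the profile with a fixed curve, which is zero near the origin and is a solution with the desired behavior near infinity. For large shooting parameters, the count can change only when the profile has this behavior too. Since the count is unbounded, this happens infinitely often. The argument is the same for all $N$, $\alpha$ and $\mu$. It does not give the exact number of zeros of the profiles, which is obtained in~\cite{CDNW1} but plays no role in Theorems~\ref{T1} and~\ref{T2}.

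Among related works, \cite{CDNW3} adapts the method of~\cite{CDNW2} to solutions which stay singular for $t>0$. In~\cite{GHLL}, self-similar solutions are localized by a spectral method, which requires the unstable eigenvalues to be small. Nonuniqueness in $L^1$ for $\alpha=\frac2N$ is proved in~\cite{Torebek} by a different construction.

Section~\ref{sNE} deals with nonexistence, and Section~\ref{sSS} with self-similar solutions. The fixed point argument is in Section~\ref{sFP}. We apply it in Section~\ref{sPS}, and prove Theorems~\ref{T1} and~\ref{T2} together in Section~\ref{sEnd}.

Besides elementary ODE theory, we use the following textbook facts, see e.g.~\cite{Davies,Lunardi,QS}. In (H2) and (H3), either $\Omega$ is bounded and smooth and $X=C_0(\Omega)$, or else $\Omega=\R^N$ and $X$ is the space of bounded, uniformly continuous functions.
\begin{enumerate}[{\rm (H1)}]
\item For any domain, $G_\Omega$ is continuous, $0\le G_\Omega\le G$, and $G_\Omega$ increases with $\Omega$. Also, $G_{B_R}\uparrow G$ as $R\to\infty$.
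\item $e^{t\Delta_\Omega}$ is a strongly continuous contraction semigroup on $X$, on $C_0(\Omega)$, and on $L^p(\Omega)$ for $1\le p<\infty$. For $t>0$ it maps $L^p(\Omega)$ into $C_0(\Omega)$ and $L^\infty(\Omega)$ into $X$. If $f\in L^\infty((0,T)\times\Omega)$, then $t\mapsto\int_0^te^{(t-s)\Delta_\Omega}f(s)\,ds$ belongs to $C([0,T],X)$.
\item A function $u\in C([\tau,T],X)$ is a classical solution of $u_t=\Delta u+F(u)$ on $(\tau,T)$ if and only if it satisfies Duhamel's formula starting at time $\tau$.
\end{enumerate}

\section{Nonexistence of nonnegative solutions} \label{sNE}

We use the two notions of solution from~\cite{CDNW2}.

\begin{defn} \label{D1}
Let $u_0:\Omega\to[0,\infty)$ be measurable. A nonnegative integral solution of~\eqref{NLH} on $(0,T)$ is a measurable function $u:(0,T)\times\Omega\to[0,\infty)$ for which \eqref{INT}, written with the kernel $G_\Omega$, holds a.e. A regular solution is a classical solution $u\in C((0,T),C_0(\Omega))$ such that $u(t_k)\to u_0$ a.e.\ for some sequence $t_k\downarrow0$.
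\end{defn}

\begin{prop} \label{PNE}
Let $\Omega$ be a domain containing $B_\delta$, and let $u_0\ge0$ satisfy $u_0\ge\mu|x|^{-2/\alpha}$ on $B_\delta$, with $\mu>\mu_0$. Then \eqref{NLH} has no nonnegative integral solution and no nonnegative regular solution on any interval $(0,T)$.
\end{prop}

\begin{proof}
Suppose there is such a solution $u$. We first recall the proof of Weissler's inequality~\cite{W1}
\begin{equation} \label{WI}
(\alpha t)^{\frac1\alpha}\,e^{t\Delta_\Omega}u_0(x)\le1,\qquad 0<t<T,\ x\in\Omega .
\end{equation}
Let $u$ be an integral solution, fix $(t,x)$ at which~\eqref{INT} holds, and set
\begin{equation*}
y(s)=e^{t\Delta_\Omega}u_0(x)+\int_0^s\bigl[e^{(t-\sigma)\Delta_\Omega}u(\sigma)^{\alpha+1}\bigr](x)\,d\sigma,\qquad 0\le s\le t .
\end{equation*}
Since $y(t)=u(t,x)<\infty$, the function $y$ is absolutely continuous. By~\eqref{INT} and Tonelli's theorem, $y(s)=[e^{(t-s)\Delta_\Omega}u(s)](x)$ for a.a.\ $s$. As $G_\Omega$ has mass at most $1$, H\"older's inequality gives $y'\ge y^{\alpha+1}$ a.e. Integrating, we find $\alpha t\,y(0)^\alpha\le1$. This proves~\eqref{WI} for a.a.\ $(t,x)$, hence for all $(t,x)$ by Fatou's lemma. If $u$ is a regular solution, we apply~\eqref{WI} to the integral solutions $u(t_k+\cdot)$ and use Fatou's lemma again.

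Now let $R=\delta/\sqrt t$. By~\eqref{WI}, (H1) and scaling,
\begin{equation*}
1\ge\mu(\alpha t)^{\frac1\alpha}\int_{B_\delta}G_{B_\delta}(t,0,y)|y|^{-\frac2\alpha}dy
=\mu\,\alpha^{\frac1\alpha}\int_{B_R}G_{B_R}(1,0,y)|y|^{-\frac2\alpha}dy .
\end{equation*}
Letting $t\downarrow0$, we obtain $\mu\le\mu_0$ by monotone convergence, a contradiction.
\end{proof}

\section{Self-similar solutions} \label{sSS}

In this section we assume $(N-2)\alpha<4$. For $a>0$ and $\varepsilon\ge0$, consider
\begin{equation} \label{PE}
f''+\frac{N-1}rf'+\varepsilon\Bigl(\frac r2f'+\frac1\alpha f\Bigr)+F(f)=0,\qquad f(0)=a,\quad f'(0)=0 .
\end{equation}
This problem has a unique solution in $C^2([0,\infty))$, which depends continuously on $(a,\varepsilon)$ in $C^1([0,R])$ for every $R$. Indeed, multiplying by $r^{N-1}$ and integrating gives a Volterra system for $(f,f')$ with the bounded kernel $(\sigma/r)^{N-1}$, $0<\sigma<r$, to which Picard iteration and Gronwall's lemma apply. The solution is global because $\frac12f'^2+\frac\varepsilon{2\alpha}f^2+\frac1{\alpha+2}|f|^{\alpha+2}$ is nonincreasing.

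Let $f_a$ be the solution for $\varepsilon=1$. Then
\begin{equation} \label{SS}
U(t,x)=t^{-\frac1\alpha}f_a\bigl(|x|/\sqrt t\,\bigr)
\end{equation}
is a classical solution of $U_t=\Delta U+F(U)$ on $(0,\infty)\times\R^N$. The following is the part of the results of~\cite{CDNW1,HW,W2,Yanagida} that we need.

\begin{prop} \label{PSS}
For every $\mu\in\R$, there are arbitrarily large $a$ such that $f_a$ changes sign and the solution~\eqref{SS} satisfies, for some $A>0$,
\begin{gather}
|U(t,x)|^\alpha\le\frac A{t+|x|^2},\qquad|\nabla U(t,x)|\le A|x|^{-1-\frac2\alpha}, \label{UB}\\
U(t,x)\to\mu|x|^{-\frac2\alpha}\text{ as }t\downarrow0,\text{ uniformly outside every neighborhood of }0. \label{UC}
\end{gather}
\end{prop}

We work with the Emden--Fowler variables $s=\log r$, $z_a(s)=r^{2/\alpha}f_a(r)$. The function $z_a$ solves
\begin{equation} \label{EF}
z''+\Bigl(\frac12e^{2s}-\gamma\Bigr)z'+P'(z)=0,\qquad P(z)=\frac{|z|^{\alpha+2}}{\alpha+2}-\frac\beta2z^2,
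\end{equation}
where $\beta=\frac2\alpha(N-2-\frac2\alpha)$ and $\gamma=\frac4\alpha+2-N$. Our assumption on $\alpha$ says exactly that $\gamma>0$. Up to a change of variable, \eqref{EF} is the inverted profile equation of~\cite{SW,CDNW1}, and we use the same energy. For any $C^1$ function $z$, let $H_z=\frac12z'^2+P(z)$. Along solutions of~\eqref{EF},
\begin{equation*}
H_z'=\Bigl(\gamma-\frac12e^{2s}\Bigr)z'^2 .
\end{equation*}
Since $P(z)\to\infty$ as $|z|\to\infty$, Gronwall's lemma applied to $H_z-\min P$ shows that all solutions of~\eqref{EF} exist on $\R$. Define $s_0$ by $e^{2s_0}=2\gamma$. Then $H_z$ is nondecreasing on $(-\infty,s_0]$ and nonincreasing on $[s_0,\infty)$.

The two lemmas below are essentially known. See~\cite{HW,SW} for the first. The second rests on the classical rescaling to the Lane--Emden equation, whose regular radial solutions oscillate in the subcritical case.

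\begin{lem} \label{L1}
Every solution $z$ of~\eqref{EF} has a finite limit $z(\infty)$, and every real number is such a limit. For each $M$ there exists $C_M$ such that, if $\sigma\ge s_0$ and $H_z(\sigma)\le M$, then
\begin{equation} \label{LIM}
|z(s)|+|z'(s)|\le C_M\quad\text{and}\quad|z(s)-z(\infty)|\le C_Me^{-2s}\quad\text{for all }s\ge\sigma .
\end{equation}
\end{lem}

\begin{proof}
The first bound holds because $H_z\le M$ on $[\sigma,\infty)$. The existence of the limit and the second bound then follow by integrating the identity
\begin{equation*}
\bigl(z+2e^{-2s}z'\bigr)'=2e^{-2s}\bigl((\gamma-2)z'-P'(z)\bigr).
\end{equation*}
By~\eqref{LIM}, $z(\infty)$ is a continuous function of $(z(\sigma),z'(\sigma))$. Given $\mu$, let $M$ be the maximum of $P$ on $[\mu-1,\mu+1]$, and fix $\sigma\ge s_0$ with $C_Me^{-2\sigma}<1$. If $z(\sigma)=b\in[\mu-1,\mu+1]$ and $z'(\sigma)=0$, then $|z(\infty)-b|<1$. By the intermediate value theorem, $z(\infty)=\mu$ for some $b$.
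\end{proof}

\begin{lem} \label{L2}
As $a\to\infty$, both $H_{z_a}(s_0-1)$ and the number of sign changes of $z_a$ on $(-\infty,s_0-1)$ tend to infinity.
\end{lem}

\begin{proof}
The function $a^{-1}f_a(a^{-\alpha/2}r)$ solves~\eqref{PE} with $\varepsilon=a^{-\alpha}$ and initial value $1$. Let $f$ be the solution with $\varepsilon=0$ and initial value $1$, and set $Z(s)=e^{2s/\alpha}f(e^s)$. By continuous dependence,
\begin{equation*}
z_a\bigl(\,\cdot-\tfrac\alpha2\log a\bigr)\to Z\quad\text{in }C^1_\Loc(\R)\text{ as }a\to\infty .
\end{equation*}
For fixed $s$ and large $a$ we have $s-\frac\alpha2\log a<s_0-1$. Since $H_{z_a}$ is nondecreasing on $(-\infty,s_0]$, it suffices to show that $H_Z(s)\to\infty$ as $s\to\infty$ and that $Z$ changes sign infinitely often.

We have $Z''-\gamma Z'+P'(Z)=0$, so that $H_Z'=\gamma Z'^2$. Moreover, $H_Z(-\infty)=0$ and $Z$ is not constant. Thus $H_Z$ increases to a limit $\ell\in(0,\infty]$. If $\ell<\infty$, then $(Z,Z')$ is bounded, and by LaSalle's invariance principle its $\omega$-limit set contains an equilibrium $(b,0)$ with $P(b)=\ell$. But $P'(b)=0$ implies $P(b)=(\frac1{\alpha+2}-\frac12)|b|^{\alpha+2}\le0$. Hence $\ell=\infty$.

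Write $(Z,Z')=R(\cos\theta,\sin\theta)$. We have just seen that $R\to\infty$. Since $\gamma ZZ'\le\frac14Z'^2+\gamma^2Z^2$,
\begin{equation*}
R^2\theta'=ZZ''-Z'^2\le-\tfrac34Z'^2+(\gamma^2+\beta)Z^2-|Z|^{\alpha+2}\le C-\tfrac34R^2 .
\end{equation*}
Therefore $\theta\to-\infty$, and $Z$ changes sign infinitely often.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{PSS}$]
We claim that $z_a(\infty)=\mu$ for arbitrarily large $a$. Suppose instead that $z_a(\infty)\ne\mu$ for all $a\ge a_0>0$. By Lemma~\ref{L1}, equation~\eqref{EF} has a solution with limit $\mu$. Multiplying it by a cut-off function, we obtain $\eta\in C^1(\R)$ such that
\begin{equation*}
\eta=0\text{ on }(-\infty,s_0-1],\qquad\eta\text{ solves \eqref{EF} on }[s_0,\infty),\qquad\eta(\infty)=\mu .
\end{equation*}
By Lemma~\ref{L2} and the monotonicity of $H_{z_a}$, we may increase $a_0$ so that $H_{z_a}>H_\eta$ on $[s_0-1,s_0]$ for all $a\ge a_0$.

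For $a\ge a_0$, all the zeros of $z_a-\eta$ are simple. On $[s_0-1,s_0]$, this is because the energies differ. On each of the two remaining half-lines, it is because $z_a$ and $\eta$ are different solutions of the same second order equation.

Next, fix $\bar a\ge a_0$. There exists $L$ such that, for all $a$ near $\bar a$, the function $z_a-\eta$ has no zero with $|s|\ge L$. Near $-\infty$, this holds because $f_a(r)>0$ for $(a,r)$ near $(\bar a,0)$. Near $+\infty$, it follows from~\eqref{LIM}, since $z_a(\infty)$ is continuous in $a$ and $z_{\bar a}(\infty)\ne\eta(\infty)$. On $[-L,L]$, the function $z_a-\eta$ has simple zeros and depends continuously on $a$ in the $C^1$ norm.

Thus the number of zeros of $z_a-\eta$ on $\R$ is finite and locally constant, hence constant for $a\in[a_0,\infty)$. This contradicts Lemma~\ref{L2}, since $\eta=0$ on $(-\infty,s_0-1]$. The claim is proved.

Now take a large $a$ with $z_a(\infty)=\mu$. By Lemma~\ref{L2}, $f_a$ changes sign. The functions $z_a$ and $z_a'$ tend to $0$ at $-\infty$, so they are bounded on $\R$ by~\eqref{LIM}. In particular $f_a$ is bounded. Properties~\eqref{UB} and~\eqref{UC} follow from~\eqref{SS} and the formula $U(t,x)=|x|^{-2/\alpha}z_a(\log(|x|/\sqrt t\,))$.
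\end{proof}

\section{Perturbations of singular solutions} \label{sFP}

In this section $\alpha>0$ and the domain $\Omega$ are arbitrary. If $V_t-\Delta V=F(V)-E$, then $u=V+w$ solves $u_t=\Delta u+F(u)$ precisely when $w_t-\Delta w=\Md w$, where
\begin{equation*}
\Md w=F(V+w)-F(V)+E .
\end{equation*}
We solve the corresponding integral equation
\begin{equation} \label{WE}
w(t)=e^{t\Delta_\Omega}w_0+\int_0^te^{(t-s)\Delta_\Omega}\Md w(s)\,ds,
\end{equation}
understood in terms of the kernel $G_\Omega$. Set
\begin{equation*}
\phi(x)=\frac{|x|^2}{1+|x|^2},\qquad c=2^\alpha(\alpha+1).
\end{equation*}

\begin{thm} \label{TFP}
Let $A,K>0$ and let $m\ge\max\{2,8cA\}$ be an integer. Suppose the measurable functions $V$, $E$ and $w_0$ satisfy
\begin{equation} \label{HYP}
|V|^\alpha\le\frac A{t+|x|^2},\qquad|E|\le K\phi^m,\qquad|w_0|\le K\phi^m
\end{equation}
for $0<t<1$ and $x\in\Omega$. Define
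\begin{equation*}
\lambda=4N+8m+8+8c(2^mK)^\alpha,\qquad T=\frac1\lambda,\qquad\Theta=K(\lambda t+\phi)^m .
\end{equation*}
Then \eqref{WE} has a unique solution on $(0,T)$ such that $|w|\le\Theta$. Both $w$ and $\Md w$ belong to $L^\infty((0,T)\times\Omega)$. In particular, $\|w(t)-e^{t\Delta_\Omega}w_0\|_{L^\infty}\le Ct$.
\end{thm}

\begin{rem} \label{R1}
If $E$ and $w_0$ are bounded and vanish on a ball $B_\delta$, then for every $m$ they satisfy~\eqref{HYP} with some $K$. Thus Theorem~\ref{TFP}, with $V=\Psi U$ and $E$ as in~\eqref{ERR} below, gives the perturbation result~\cite[Theorem~4.1]{CDNW2}, the uniqueness class being now defined by the new weight.
\end{rem}

\begin{proof}[Proof of Theorem~$\ref{TFP}$]
Let $\rho=\lambda t+\phi$ and $h=\Theta_t-\Delta\Theta$. From $\nabla\phi=2x(1+|x|^2)^{-2}$ we see that $|\nabla\phi|^2\le4\phi\le4\rho$ and $\Delta\phi\le2N$. Since $\lambda\ge4N+8m$,
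\begin{equation*}
h=\frac{m\Theta}\rho\Bigl(\lambda-\Delta\phi-(m-1)\frac{|\nabla\phi|^2}\rho\Bigr)\ge\frac{m\lambda}{2\rho}\,\Theta .
\end{equation*}
For $0<t\le T$ we have $\rho\le\lambda(t+|x|^2)$ and also $\rho\le2\le m$. Averaging the two resulting lower bounds for $h$, then using $m\ge8cA$, $\Theta\le2^mK$ and the choice of $\lambda$, we obtain
\begin{equation} \label{SUP}
h\ge\frac14\Bigl(\frac m{t+|x|^2}+\lambda\Bigr)\Theta\ge2\bigl(c|V|^\alpha+c\,\Theta^\alpha+1\bigr)\Theta .
\end{equation}
The function $\Theta$ is smooth and bounded, with bounded derivatives, on $[0,T]\times\R^N$. Hence $h$ is bounded, and Duhamel's formula on $\R^N$ holds for $\Theta$. Since $h\ge0$ and $G_\Omega\le G$, it follows that
\begin{equation} \label{DUH}
e^{t\Delta_\Omega}\Theta(0)+\int_0^te^{(t-s)\Delta_\Omega}h(s)\,ds\le\Theta(t).
\end{equation}

The set $\Ens=\{w\in L^\infty((0,T)\times\Omega);\ |w|\le\Theta\}$ is complete for the distance $\dist(w_1,w_2)=\|(w_1-w_2)/\Theta\|_{L^\infty}$. For $w_1,w_2\in\Ens$, the mean value theorem gives
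\begin{equation*}
|\Md w_1-\Md w_2|\le c\,(|V|^\alpha+\Theta^\alpha)\,|w_1-w_2| .
\end{equation*}
Also, $|\Md0|=|E|\le\Theta$. Therefore, by~\eqref{SUP},
\begin{equation*}
|\Md w_1|\le\tfrac12h,\qquad|\Md w_1-\Md w_2|\le\tfrac12\dist(w_1,w_2)\,h .
\end{equation*}
Let $\Phi(w)$ be the right-hand side of~\eqref{WE}. Since $|w_0|\le\Theta(0)$, inequality~\eqref{DUH} yields $|\Phi(w_1)|\le\Theta$ and $|\Phi(w_1)-\Phi(w_2)|\le\frac12\dist(w_1,w_2)\Theta$. So $\Phi$ is a strict contraction of $\Ens$, and it has a unique fixed point $w$. Finally, $\Md w$ is bounded because $h$ is.
\end{proof}

\section{Perturbations of self-similar solutions} \label{sPS}

Let $\Omega$ be $\R^N$ or a bounded, smooth domain, with $\overline{B_\delta}\subset\Omega$, and let $X$ be as in (H2). Suppose $u_0$ equals $\mu|x|^{-2/\alpha}$ on $B_\delta$ and is bounded on $\Omega\setminus B_\delta$. Let $U$ be a self-similar solution~\eqref{SS} which satisfies~\eqref{UB} and~\eqref{UC}. We cut off $U$ even when $\Omega=\R^N$, so that the two cases can be treated together. Fix $\Psi\in C^\infty_{\mathrm c}(\Omega)$ with $0\le\Psi\le1$ and $\Psi=1$ on $B_\delta$, let $S$ be its support, and set
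\begin{equation*}
V=\Psi U,\qquad V_0=\mu\Psi|x|^{-\frac2\alpha},\qquad w_0=u_0-V_0 .
\end{equation*}
Since $|V|\le C1_S|x|^{-2/\alpha}$, it follows from~\eqref{UC} and dominated convergence that
\begin{equation} \label{VC}
V\in C([0,\infty),L^r(\Omega))\text{ with }V(0)=V_0,\quad\text{if }1\le r<\tfrac{N\alpha}2 .
\end{equation}

\begin{thm} \label{TPS}
There exist $T>0$ and a classical solution $u\in C((0,T],X)$ of $u_t=\Delta u+F(u)$ such that
\begin{equation} \label{DEC}
\|u(t)-V(t)-e^{t\Delta_\Omega}w_0\|_{L^\infty}\le Ct,\qquad0<t\le T .
\end{equation}
In addition, the following hold.
\begin{enumerate}[{\rm (i)}]
\item If $1\le r<\frac{N\alpha}2$, then $u$ satisfies~\eqref{INT}, and the integral converges absolutely in $L^r(\Omega)+L^\infty(\Omega)$.
\item Let $\Omega=\R^N$. If $u_0$ tends to $0$ at infinity, then $u\in C((0,T],C_0(\R^N))$. If $u_0\in L^r(\R^N)$ with $1\le r<\frac{N\alpha}2$, then $u\in C([0,T],L^r(\R^N))$.
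\end{enumerate}
\end{thm}

\begin{proof}
We have $V_t-\Delta V=F(V)-E$, where
\begin{equation} \label{ERR}
E=F(\Psi U)-\Psi F(U)+2\nabla\Psi\cdot\nabla U+U\Delta\Psi .
\end{equation}
Since $V$ is supported in $S$, it follows that
\begin{equation} \label{VE}
V(t)=e^{(t-\tau)\Delta_\Omega}V(\tau)+\int_\tau^te^{(t-s)\Delta_\Omega}\bigl(F(V)-E\bigr)(s)\,ds,\qquad0<\tau<t .
\end{equation}
The function $E$ vanishes outside $S\setminus B_\delta$, so it is bounded by~\eqref{UB}. Also, $w_0$ is bounded and vanishes on $B_\delta$. By Remark~\ref{R1}, Theorem~\ref{TFP} provides a solution $w$ of~\eqref{WE} with $w$ and $\Md w$ bounded. Then $u=V+w$ satisfies~\eqref{DEC}, and $u\in C((0,T],X)$ by (H2). Note that
\begin{equation} \label{SUM}
F(u)=F(V)-E+\Md w .
\end{equation}
Restarting~\eqref{WE} at time $\tau$ and adding~\eqref{VE}, we see that $u$ satisfies Duhamel's formula starting at any $\tau>0$. By (H3), $u$ is a classical solution.

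To prove (i), choose $0<\kappa<1$ such that $(\frac2\alpha+2\kappa)r<N$. By~\eqref{UB},
\begin{equation*}
|F(V)|\le C1_S\,(t+|x|^2)^{-1-\frac1\alpha}\le C1_S\,t^{\kappa-1}|x|^{-\frac2\alpha-2\kappa},
\end{equation*}
so that $F(V)-E\in L^1((0,T),L^r(\Omega))$. In view of~\eqref{VC}, we may let $\tau\downarrow0$ in~\eqref{VE}. Adding~\eqref{WE} and using~\eqref{SUM}, we obtain (i).

To prove (ii), observe that $\Md w=F(w)$ outside $S$. Since $w$ and $\Md w$ are bounded, there is a constant $D$ such that
\begin{equation} \label{LIN}
|\Md w|\le D(|w|+1_S).
\end{equation}
The bounded function
\begin{equation*}
Y(t)=e^{Dt}e^{t\Delta}|w_0|+D\int_0^te^{Ds}e^{s\Delta}1_S\,ds
\end{equation*}
solves $Y(t)=e^{t\Delta}|w_0|+D\int_0^te^{(t-s)\Delta}(Y(s)+1_S)\,ds$. Hence, by~\eqref{WE} and~\eqref{LIN}, the quantity $y(t)=\|(|w(t)|-Y(t))^+\|_{L^\infty}$ satisfies $y(t)\le D\int_0^ty(s)\,ds$. By Gronwall's lemma, $|w|\le Y$.

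If $u_0$ tends to $0$ at infinity, then so do $w_0$ and, by dominated convergence, $Y(t)$. Thus $u(t)\in C_0(\R^N)$. If $u_0\in L^r(\R^N)$, then $w_0\in L^r(\R^N)$, so that $Y$ is bounded in $L^r(\R^N)$. So is $\Md w$, by~\eqref{LIN}. Equation~\eqref{WE} now gives $w\in C([0,T],L^r(\R^N))$, and we conclude by~\eqref{VC}.
\end{proof}

\section{Sign-changing solutions on $\R^N$ and on domains} \label{sEnd}

\begin{proof}[Proof of Theorems~$\ref{T1}$ and~$\ref{T2}$]
We may suppose $x_0=0$. In both theorems, $u_0$ is then as in Section~\ref{sPS} for small $\delta$, and part (ii) follows from Proposition~\ref{PNE}. Let $a_1<a_2<\cdots$ be values of $a$ given by Proposition~\ref{PSS}, and let $u^n\in C((0,T_n],C_0(\Omega))$ be the corresponding solutions given by Theorem~\ref{TPS}. By~\eqref{DEC},
\begin{equation*}
t^{\frac1\alpha}u^n(t,\sqrt t\,y)\to f_{a_n}(|y|)\quad\text{as }t\downarrow0,\text{ for every }y\in\R^N .
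\end{equation*}
Taking $y=0$, we see that no two of the $u^n$ coincide on any interval $(0,T)$. Since $f_{a_n}$ changes sign, so does $u^n(t)$ for all small $t>0$.

We now fix $n$ and write $u=u^n$, $T=T_n$. In both theorems, $w_0$ is a uniform limit of bounded functions with bounded support. Since $e^{t\Delta_\Omega}$ is a contraction of $L^\infty(\Omega)$, it follows from (H2) that
\begin{equation} \label{W0}
t\mapsto e^{t\Delta_\Omega}w_0\quad\text{belongs to}\quad C([0,T],L^p(\Omega)+L^\infty(\Omega))\cap C((0,T],C_0(\Omega))
\end{equation}
for all $1\le p<\infty$. Together with~\eqref{DEC} and~\eqref{UC}, this shows that $u(t)\to u_0$ in $L^p$ on every bounded subset of $\Omega\setminus B_\varepsilon$, for every $\varepsilon>0$. If $\Omega$ is bounded and $u_0$ is continuous on $\overline\Omega\setminus\{0\}$ and vanishes on $\partial\Omega$, then $w_0\in C_0(\Omega)$. In this case $e^{t\Delta_\Omega}w_0\to w_0$ uniformly, and \eqref{CV} holds with $p=\infty$.

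Finally, let $1\le r<\frac{N\alpha}2$. By~\eqref{DEC}, \eqref{VC} and~\eqref{W0}, we have $u\in C([0,T],L^r(\Omega)+L^\infty(\Omega))$ with $u(0)=u_0$. Since $u_0=V_0+w_0$ and $V_0\in L^r(\Omega)$, property~\eqref{W0} with $p=r$ also holds for $e^{t\Delta_\Omega}u_0$. Hence it holds for $u-e^{t\Delta_\Omega}u_0$, which is the integral term of~\eqref{INT} by Theorem~\ref{TPS}~(i). When $\Omega$ is bounded, $L^r(\Omega)+L^\infty(\Omega)=L^r(\Omega)$. When $\Omega=\R^N$, the assertion in $L^r(\R^N)$ is contained in Theorem~\ref{TPS}~(ii). This proves part (i) of both theorems.
\end{proof}

\end{document}
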